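\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ext}{{\textstyle\bigwedge^{h-1}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\title{The Number of $q$-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logarithm of the number of $q$-matroids of rank $r$ on $\F_q^n$ up to an absolute constant factor, for all $q$, $n$ and $2\le r\le n-2$. For fixed $q$ the count has a transition at $r=2\log_q n$, and we find its exact asymptotics on both sides, up to $r=o(\sqrt n)$. We deduce that almost all $q$-matroids have rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ and only scalar automorphisms. The proofs use a bound on the number of cyclic flats and a construction of almost perfect subspace packings from rank-metric codes.
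\end{abstract}

\section*{Introduction}

$q$-Matroids first appeared in the work of Crapo \cite{crapo} and were rediscovered by Jurrius and Pellikaan \cite{JP} as the combinatorial structure underlying a rank-metric code. Many axiom systems for them are now available. In particular, Alfarano and Byrne \cite{AB} showed that a $q$-matroid can be recovered from its \emph{cyclic flats} and their ranks. Much less is known about how many $q$-matroids there are, or what a typical one looks like.

For matroids these questions have a long history. Knuth \cite{knuth} obtained many \emph{sparse paving} matroids from the subsets of a constant weight code. Bansal, Pendavingh and van der Pol \cite{BPP} proved that this construction gives the logarithm of the number of matroids up to a constant factor. Pendavingh and van der Pol \cite{PP} showed that sparse paving matroids account for this logarithm asymptotically; for fixed rank see \cite{HPP}. Mayhew, Newman, Welsh and Whittle \cite{MNWW} conjectured that almost all matroids on $n$ elements are asymmetric and have rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$.

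Let $m_q(r,n)$ be the number of $q$-matroids of rank $r$ on $\F_q^n$, and let $s_q(r,n)$ be the number of sparse paving ones. By duality we may take $r\le n/2$. Degen and K\"uhne \cite{DK} used the bound $\log_2 s_q(r,n)\ge q^{(r-1)(n-r)}$ to prove that almost no $q$-matroid is representable. Jany, Jurrius and Pendavingh \cite{JJP} gave an upper bound for $\log m_q(r,n)$ which exceeds this by a factor of order $n\log q$. They asked which bound is closer to the truth for fixed $r$, for $n=2r$, and for $q\to\infty$. They conjectured that for fixed $r$ the upper bound has the right order, and they expected $\log m_q(r,2r)$ and $\log s_q(r,2r)$ to have the same order.

We answer these questions, and confirm both predictions, with one estimate valid for all parameters. Writing $[a]=(q^a-1)/(q-1)$, put
\begin{equation}\label{eq:par}
k=[r],\quad D=[n-r+1],\quad L=\ln D,\quad J=\frac1D\qb nr,\quad P=J\bigl(L-k+ke^{-L/k}\bigr).
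\end{equation}
Theorem \ref{thm:main} shows that, uniformly in $2\le r\le n/2$,
\[
\ln m_q(r,n)\ \sim\ \ln s_q(r,n)\ \asymp\ q^{(r-1)(n-r)}\Bigl(1+\min\Bigl\{L,\frac{L^2}{k}\Bigr\}\Bigr).
\]
Two constructions compete in this formula. When $k/L^2\to0$, a random construction dominates and $\ln m_q(r,n)\sim P$. When $k/L^2\to\infty$, the subsets of a single large code give the right order. In that case we prove $\log_2m_q(r,n)\sim J$ if $q\to\infty$ or $r=o(\sqrt n)$. For fixed $q$ and almost every rank, we show that $\log_2m_q(r,n)$ is asymptotic to $A_q(n,4;r)$, the largest size of a constant dimension code of distance $4$. We also obtain the $q$-analogues of the two conjectures from \cite{MNWW} mentioned above.

The range $r=o(\sqrt n)$ needs a result on codes, namely that $A_q(n,4;r)\sim J$ there. For fixed $q$ and $r$ this is a theorem of Blackburn and Etzion \cite{BE}, and perfect packings were found by Keevash, Sah and Sawhney \cite{KSS}. Those proofs rest on random packing, which is not expected to work once $q^r$ is much larger than $n$. Our construction is algebraic.

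The paper is organized as follows. Section \ref{sec:back} collects definitions and known results. In Section \ref{sec:cyc} we bound the number of cyclic flats and reduce the problem to counting packings, which we do in Section \ref{sec:pack}. In Section \ref{sec:codes} we construct almost perfect packings. Section \ref{sec:main} contains the main theorems, and Section \ref{sec:final} states what remains undetermined.

\paragraph{Notation} We write $E=\F_q^n$, $A\le B$ for inclusion of subspaces, and $\qb nj$ for the Gaussian binomial coefficient. Unless stated otherwise, $2\le r\le n/2$ and $r^*=n-r$, and $k,D,L,J,P$ are as in \eqref{eq:par}. Asymptotic statements refer to $q^n\to\infty$, equivalently $L\to\infty$, and are uniform in $r$. Implied constants depend only on parameters declared to be fixed. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$, and we put $x_+=\max\{x,0\}$.

\section{Background}\label{sec:background}

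We begin with the notions from \cite{AB,JP} that we need.

\begin{definition}
A \textbf{$q$-matroid} is a pair $M=(E,\rho)$, where $\rho$ is an integer-valued function on the subspaces of $E$ such that, for all $A,B\le E$:
\begin{itemize}
\item[(R1)] $0\le\rho(A)\le\dim A$;
\item[(R2)] $\rho(A)\le\rho(B)$ whenever $A\le B$;
\item[(R3)] $\rho(A+B)+\rho(A\cap B)\le\rho(A)+\rho(B)$.
\end{itemize}
Its \textbf{rank} is $\rho(E)$. Its \textbf{dual} $M^*$ has rank function $\rho^*(A)=\dim A-\rho(E)+\rho(A^\perp)$.
\end{definition}

The \textbf{nullity} $\dim A-\rho(A)$ is monotone in $A$, and $A$ is \textbf{independent} if its nullity is zero. The \textbf{closure} $\cl(A)$ is the unique largest space containing $A$ and having the same rank, and $A$ is a \textbf{flat} if $\cl(A)=A$. By a hyperplane of $A$ we always mean a subspace of codimension one. A space is \textbf{cyclic} if it has the same rank as each of its hyperplanes.

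\begin{theorem}[\cite{AB}]\label{thm:AB}
A $q$-matroid $M$ is determined by its cyclic flats and their ranks. Moreover, $Z$ is a cyclic flat of $M$ if and only if $Z^\perp$ is a cyclic flat of $M^*$.
\end{theorem}

\begin{definition}
A \textbf{block} is an $r$-dimensional subspace of $E$. Two distinct blocks are \textbf{adjacent} if they have a common hyperplane. A \textbf{packing} is a set of pairwise non-adjacent blocks. The largest size of a packing is $A_q(n,4;r)$.
\end{definition}

Given a packing $S$, put $\rho(A)=r-1$ for $A\in S$ and $\rho(A)=\min\{r,\dim A\}$ otherwise. This defines a $q$-matroid \cite{GJ}, and the $q$-matroids so obtained are called \textbf{sparse paving}. Thus $s_q(r,n)$ is the number of packings, and
\begin{equation}\label{eq:knuth}
\log_2s_q(r,n)\ge A_q(n,4;r).
\end{equation}

There are $JD$ blocks, each with $k$ hyperplanes. There are $Jk$ spaces of dimension $r-1$, each in $D$ blocks, and two of them lie in at most one common block. In particular $A_q(n,4;r)\le J$. We have
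\[
J=q^{(r-1)r^*}\prod_{i=2}^r\frac{1-q^{-r^*-i}}{1-q^{-i}}.
\]
Together with the lifting construction of \cite{SKK}, which gives the first inequality below, this yields
\begin{equation}\label{eq:J}
q^{(r-1)r^*}\le A_q(n,4;r)\le J\le\kappa_q\,q^{(r-1)r^*},\qquad \kappa_q:=\prod_{i\ge2}(1-q^{-i})^{-1}<1.74.
\end{equation}
We use freely that $\qb nj\le4q^{j(n-j)}$, that $q^{r-1}\le k\le 2q^{r-1}$, that $k\le D\le 2J$, and that $n\ln q\le2L$. Note also that
\begin{equation}\label{eq:P}
P=J\int_0^{L/k}e^{-t}(L-kt)\,dt\ \asymp\ J\min\{L,L^2/k\}.
\end{equation}

Finally, we recall the existence of maximum rank distance codes, in parity-check form.

\begin{theorem}[\cite{delsarte}]\label{thm:mrd}
Let $V$ be an $\F_q$-space of dimension $t$, and let $1\le h<t\le a$. There is a linear map $H_a:V^a\to\F_q^{ha}$ that is bijective on $\Lambda^a$ for every $h$-dimensional $\Lambda\le V$.
\end{theorem}

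\section{Counting Cyclic Flats}\label{sec:cyc}

In this section $M$ is a $q$-matroid of rank $r$ on $E$. We show that the description of $M$ given by Theorem \ref{thm:AB} consists of a packing and a small amount of further information.

\begin{lemma}\label{lem:bases}
Let $1\le j\le n$. For any $q$-matroid on $E$ we have
\[
\sum_Z\,[j+1]\,q^{j(\nu(Z)-1)}\le\qb nj,
\]
where $Z$ runs over the cyclic flats of rank $j$ and $\nu(Z)$ is the nullity. In particular, there are at most $4q^{j(n-j-\nu)}$ cyclic flats of rank $j$ and nullity $\nu$.
\end{lemma}

\begin{proof}
Let $Z$ be a cyclic flat of rank $j$ and nullity $\nu$. Its hyperplanes have nullity $\nu-1$, so its proper subspaces have nullity at most $\nu-1$. If $I\le Z$ is independent of dimension $i<j$, then $\cl(I)\cap Z$ is a proper subspace of $Z$ of rank $i$, and so has dimension at most $i+\nu-1$. Every other vector of $Z$ extends $I$ to a larger independent space. Counting ordered bases, we find that $Z$ contains at least
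\[
\prod_{i=0}^{j-1}\frac{q^{j+\nu}-q^{i+\nu-1}}{q^j-q^i}=[j+1]\,q^{j(\nu-1)}\ge q^{j\nu}
\]
independent spaces of dimension $j$. Each of these has closure $Z$, so none is counted for two different flats.
\end{proof}

\begin{definition}
A cyclic flat of $M$ of dimension $r$ and rank $r-1$ is a \textbf{circuit-hyperplane}. Any other cyclic flat of rank strictly between $0$ and $r$ is \textbf{exceptional}.
\end{definition}

A circuit-hyperplane is the closure of each of its hyperplanes, so the circuit-hyperplanes form a packing. Treating them separately from the rest of the structure is an idea from \cite{PP}.

\begin{proposition}\label{prop:exc}
The dimensions of the exceptional cyclic flats of $M$ sum to at most $32r^3J/k$.
\end{proposition}

\begin{proof}
Put $B=q^{(r-1)(r^*-1)}\le2J/k$. Let $z(a,\nu)$ be the number of cyclic flats of rank $r-a$ and nullity $\nu$. We must consider $1\le a<r$ and $1\le\nu\le r^*$, with $(a,\nu)\ne(1,1)$.

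Suppose that $\nu<a$. If $Z$ is such a flat, then $Z^\perp$ is a cyclic flat of $M^*$ of rank $r^*-\nu$ and nullity $a$. Lemma \ref{lem:bases}, applied to $M^*$, gives
\[
z(a,\nu)\le4q^{(r^*-\nu)(r+\nu-a)}\le4B.
\]
These flats have dimension less than $r$, so they contribute at most $4r^3B$.

Now let $\nu=a+j$ with $j\ge0$, so that the dimension is $r+j$. Lemma \ref{lem:bases} gives $z(a,\nu)\le4q^{(r-a)(r^*-j)}$. If $a=1$, then $j\ge1$ and the exponent is at most $(r-1)(r^*-1)-(j-1)$. If $a\ge2$, it is at most $(r-2)r^*-j\le(r-1)(r^*-1)-j$. In both cases $z(a,\nu)\le8B2^{-j}$. These flats therefore contribute at most
\[
r\sum_{j\ge0}8B2^{-j}(r+j)=16r(r+1)B\le12r^3B.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:red}
At most $\exp(O(r^3LJ/k))$ $q$-matroids of rank $r$ on $E$ have any given set of circuit-hyperplanes. Hence
\[
\ln s_q(r,n)\le\ln m_q(r,n)\le\ln s_q(r,n)+O(r^3LJ/k).
\]
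\end{corollary}

\begin{proof}
List a vector space basis of each exceptional cyclic flat, and mark the last vector of each basis with the rank of that flat. This is a word of length at most $32r^3J/k$ over an alphabet of size $rq^n=e^{O(L)}$. By Theorem \ref{thm:AB}, it remains to specify $\cl(0)$ and whether $E$ is cyclic. There are at most $2q^{n^2}=e^{O(nL)}$ choices for these, and $n\le4J/k$.
\end{proof}

The error term is too large when $k$ is bounded. For that case we use the following bound, which is contained in \cite{JJP} and also follows quickly from Lemma \ref{lem:bases}.

\begin{lemma}\label{lem:fixed}
For fixed $q$ and $r$ we have $\ln m_q(r,n)\le J(L+2)+o(J)$.
\end{lemma}

\begin{proof}
Give a subspace of dimension $r-1+\nu$, with $\nu\ge1$, the weight $\nu$. Since $q^{(r-1)(\nu-1)}\ge\nu$, Lemma \ref{lem:bases} shows that the cyclic flats of rank $r-1$ have total weight at most $J$. The number of families of total weight at most $J$ is at most
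\[
D^J\prod_{\nu\ge1}(1+D^{-\nu})^{\qb n{r-1+\nu}}\le D^J\exp\Bigl(\sum_{\nu\ge1}\qb n{r-1+\nu}D^{-\nu}\Bigr)\le D^Je^{2J},
\]
because the first term of the sum is $J$ and each further term is at most half the previous one. There are only $O(q^{(r-2)n})$ flats of smaller rank, since each is the closure of a space of dimension at most $r-2$. The cyclic ones and their ranks can be chosen in $\exp(O(n^2q^{(r-2)n}))=e^{o(J)}$ ways.
\end{proof}

\section{Counting Packings}\label{sec:pack}

We now estimate $s_q(r,n)$. Both arguments in this section are versions of standard methods. They are arranged so that $k$ may grow and so that the same quantity $P$ appears in both.

\subsection{An Upper Bound}

We use the algorithm of Kleitman and Winston \cite{KW}, which was applied to matroids in \cite{BPP} and to partial spreads in \cite{MV}. To obtain the sharp constant we keep track of the hyperplanes already covered.

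\begin{proposition}\label{prop:cont}
There is a family of at most $\exp(P+o(P+J))$ pairs $(F,C)$ of sets of blocks with the following properties.
\begin{enumerate}
\item[(1)] Every packing $S$ satisfies $F\subseteq S\subseteq F\cup C$ for some pair.
\item[(2)] $|C|\le(1+1/L)J$ and $|F|\le1+2JL/k+2J/L^2$.
\item[(3)] Each block of $C$ is adjacent to fewer than $L^2$ blocks of $C$.
\end{enumerate}
In particular, $\ln s_q(r,n)\le(1+o(1))(P+J\ln2)$.
\end{proposition}

\begin{proof}
Let $S$ be a packing. Start with $F$ empty and with $C$ the set of all blocks. At each step choose $X\in C$ with the most neighbours in $C$, breaking ties by a fixed order, and ask whether $X\in S$. If not, delete $X$ from $C$. If so, move $X$ to $F$ and delete its neighbours from $C$. The inclusions in (1) are preserved, and the current pair depends only on the answers so far.

The first phase lasts while $c:=|C|>(1+1/L)J$. If $|F|=j$, the hyperplanes of the blocks of $C$ are among the $k(J-j)$ spaces of dimension $r-1$ that lie in no block of $F$. Let $d(Y)$ be the number of blocks of $C$ containing such a space $Y$. By Cauchy--Schwarz, the average number of neighbours in $C$ is
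\[
\frac1c\sum_Yd(Y)(d(Y)-1)\ge\frac{kc}{J-j}-k\ge\frac{k(c-J)}{J-j}.
\]
So a positive answer multiplies $c-J$ by at most $e^{-k/(J-j)}$. Put $u_j=\sum_{i<j}1/(J-i)$. Just before the $(j+1)$th positive answer we have
\begin{equation}\label{eq:c}
J/L<c-J\le Je^{L-ku_j}.
\end{equation}
Hence $kj/J\le ku_j\le2L$. The first phase therefore has at most $t:=\min\{J,1+2JL/k\}$ positive answers.

To count the possible runs of this phase, let $\mu=J/(kL)$ and answer each question at random, positively with probability $\mu/(c+\mu)$. In any run the values of $c$ are distinct integers in $(J,JD]$. So the negative answers contribute a factor of at least $\exp(-\mu\sum1/c)\ge e^{-\mu(L+1)}$ to the probability of the run. By \eqref{eq:c}, the $(j+1)$th positive answer contributes at least $(3kL)^{-1}e^{-(L-ku_j)_+}$. For $j\ge2$ and $y\in[j-2,j-1]$ we have $u_j\ge-\ln(1-y/J)$. Therefore, by \eqref{eq:P},
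\[
\sum_j(L-ku_j)_+\le2L+\int_0^J\bigl(L+k\ln(1-y/J)\bigr)_+dy=2L+P.
\]
The probabilities of the runs sum to one, so the logarithm of their number is at most
\[
P+2L+2J/k+t\ln(3kL).
\]
Here $2L+2J/k=o(P+J)$ by \eqref{eq:P}. If $k\le L^3$, the last term is $O((1+P/L)\ln L)$. If $k>L^3$, it is $O(L+J/L)$, because $\ln k\le L$. In both cases it is $o(P+J)$.

In a second phase, continue until (3) holds. This takes at most $2J$ questions, of which at most $2J/L^2$ receive a positive answer. It multiplies the number of runs by $e^{o(J)}$.
\end{proof}

\subsection{A Lower Bound}

We use the semi-random method of R\"odl \cite{rodl}, equalizing probabilities as in \cite{AKS}, and estimate the entropy of the outcome.

\begin{proposition}\label{prop:nibble}
If $k\le L^3$, then $\ln s_q(r,n)\ge(1-o(1))P$.
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1/2$. Put $\theta=1/(kL)$, $\gamma=L^{-3}$ and $T=\lfloor(1-\varepsilon)L^2\rfloor$. Define
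\[
\Delta_0=D,\qquad\Delta_{i+1}=\lceil(1+\gamma)e^{-(k-1)\theta}\Delta_i\rceil,\qquad p_i=\theta/\Delta_i.
\]
For $i\le T$ we have $D^\varepsilon\le De^{-k\theta i}\le\Delta_i\le(1+o(1))De^{-(k-1)\theta i}$.

We construct random sets of blocks $\mB_i$, starting with the set $\mB_0$ of all blocks, so that each $(r-1)$-space lies in at most $\Delta_i$ members of $\mB_i$. In round $i$, each block of $\mB_i$ has one \emph{ticket}, which is shared by its $k$ hyperplanes. Each $(r-1)$-space receives enough private tickets to hold exactly $\Delta_i$ in all. Every ticket is drawn independently with probability $p_i$.

Let $S_i$ consist of the blocks of $\mB_i$ whose own ticket is drawn, while no other ticket held by their hyperplanes is drawn. A block of $\mB_i$ \emph{survives} if no ticket held by its hyperplanes is drawn. An $(r-1)$-space is \emph{overloaded} if it lies in more than $\Delta_{i+1}$ surviving blocks. Let $\mB_{i+1}$ consist of the surviving blocks with no overloaded hyperplane. Then $S=S_0\cup\dots\cup S_{T-1}$ is a packing, and the union is disjoint.

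\emph{Claim:} $\Ex|S_i|\ge(1-o(1))\,\theta Je^{-\theta i}$, uniformly for $i<T$.

Condition on $\mB_i$ and write $\Delta=\Delta_i$, $p=p_i$. A block of $\mB_i$ belongs to $S_i$ with probability at least $p(1-k\theta)$. It survives with probability at least $(1-p)^{k\Delta}\ge e^{-k\theta}(1-D^{-\varepsilon})$.

Let $Y$ be an $(r-1)$-space lying in $d\le\Delta$ blocks of $\mB_i$, and condition on none of its tickets being drawn; otherwise it cannot be overloaded. Each of these blocks then survives with probability
\[
\sigma=(1-p)^{(k-1)(\Delta-1)}\le e^{-(k-1)\theta}(1+2D^{-\varepsilon}).
\]
For two such blocks, the survival events depend on at most $k^2$ common tickets, since two distinct $(r-1)$-spaces share at most one ticket. Their covariance is thus at most $k^2p$. So the number of survivors containing $Y$ has variance at most $d+d^2k^2p\le2kd$. For large $L$ we have $\Delta_{i+1}-\sigma\Delta\ge\gamma\Delta/2$. By Chebyshev's inequality, the expected number of blocks lost because $Y$ is overloaded is at most
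\[
d\cdot\frac{8kd}{\gamma^2\Delta^2}\le\frac{8kd}{\gamma^2\Delta}.
\]
The numbers $d$ sum to $k|\mB_i|$, so the total expected loss is at most $8L^{12}D^{-\varepsilon}|\mB_i|$. Since $T\le L^2$, induction gives $\Ex|\mB_i|\ge(1-o(1))JDe^{-k\theta i}$. Multiplying by $p_i(1-k\theta)$ proves the claim.

Any given value $(s_0,\dots,s_{T-1})$ of $(S_0,\dots,S_{T-1})$ has probability at most $\prod_ip_i^{|s_i|}$. The entropy of this sequence is therefore at least $\sum_i\Ex|S_i|\ln(1/p_i)$. It is also at most $\ln s_q(r,n)+\Ex|S|\ln T$, since at most $T^{|S|}$ sequences have union $S$. As $\theta T\le L$ and $\ln\Delta_i\ge L-k\theta i\ge\varepsilon L$, we obtain
\[
\ln s_q(r,n)\ge\sum_{i<T}\Ex|S_i|\ln\frac{\Delta_i}{\theta T}\ge(1-o(1))\,J\sum_{i<T}\theta e^{-\theta i}(L-k\theta i).
\]
The integrand in \eqref{eq:P} is decreasing, and $\theta T\ge(1-2\varepsilon)L/k$ for large $L$. So the right side is at least $(1-2\varepsilon-o(1))P$. Since $\varepsilon$ was arbitrary, the result follows.
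\end{proof}

\section{Rank-Metric Codes and Almost Perfect Packings}\label{sec:codes}

In this section we show that the term $J\ln2$ in Proposition \ref{prop:cont} is also sharp for $r=o(\sqrt n)$. The lifting construction of \cite{SKK} uses graphs of linear maps with a common domain, and it loses a constant factor. We let the domain vary and include its Pl\"ucker vector in the parity checks.

Throughout the section $q$ and $h\ge2$ are fixed, $V$ is an $\F_q$-space of dimension $t>h$, and $\Lambda$ ranges over the $h$-dimensional subspaces of $V$. We first show that linear equations which do not depend on $\Lambda$ can evaluate maps which do. The encoding of a formula by a linear system is in the spirit of \cite{valiant}.

\begin{definition}
A family of linear maps $f_\Lambda:U\to U'$ has \textbf{cost} $c$ if there are linear maps
\[
G:U\oplus V^c\to\F_q^{hc},\qquad G':U\oplus V^c\to U'
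\]
such that, for all $\Lambda$ and all $x\in U$, the equation $G(x,y)=0$ has exactly one solution $y\in\Lambda^c$, and this solution satisfies $G'(x,y)=f_\Lambda(x)$.
\end{definition}

A constant family has cost $0$. Costs add under sums, by solving the two systems side by side. They also add under composition, by substituting the output of one system into the other. We regard a function of $\Lambda$ with values in $\F_q$ as a family of maps $\F_q\to\F_q$. If it has cost $c$, then multiplication by it on $\F_q^h$ has cost $hc$.

\begin{lemma}\label{lem:proj}
There is a family of projections $\pi_\Lambda:V\to V$ onto $\Lambda$ that has cost $t$.
\end{lemma}

\begin{proof}
With $H_t$ as in Theorem \ref{thm:mrd}, take $G(x,y)=H_t(y)-H_t(x,0,\dots,0)$ and $G'(x,y)=y_1$. The solution $y\in\Lambda^t$ exists, is unique and is linear in $x$. For $x\in\Lambda$ it equals $(x,0,\dots,0)$.
\end{proof}

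\begin{lemma}\label{lem:ext}
There is a family $f_\Lambda:\ext V\to\F_q^h$ of cost $O(t^2)$ such that each $f_\Lambda$ is injective on $\ext\Lambda$.
\end{lemma}

\begin{proof}
Let $\alpha:V\to\F_q^h$ and $\beta:\F_q^h\to V$ be independent uniformly random linear maps. A random square matrix is invertible with probability greater than $1/4$. So, for each $\Lambda$, the map $\alpha\pi_\Lambda\beta$ is invertible with probability greater than $1/16$. There are at most $q^{ht}$ spaces $\Lambda$. By the union bound, there is a list of $\ell=\lceil16ht\ln q\rceil$ pairs $(\alpha_i,\beta_i)$ such that, for every $\Lambda$, at least one of the values
\[
\chi_i(\Lambda)=\det(\alpha_i\pi_\Lambda\beta_i)^{q-1}\in\{0,1\}
\]
equals $1$. Each entry of $\alpha_i\pi_\Lambda\beta_i$ has cost $t$ by Lemma \ref{lem:proj}. Since $q$ and $h$ are fixed, $\chi_i$ and $1-\chi_i$ have cost $O(t)$.

Identify $\ext\F_q^h$ with $\F_q^h$. Set $f^{(\ell+1)}=0$ and
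\[
f^{(i)}=\chi_i\cdot\ext\alpha_i+(1-\chi_i)\cdot f^{(i+1)},\qquad i=\ell,\dots,1.
\]
Each step involves two multiplications on $\F_q^h$ and so adds $O(t)$ to the cost. Hence $f=f^{(1)}$ has cost $O(t^2)$. We have $f_\Lambda=\ext\alpha_i$ for the least $i$ with $\chi_i(\Lambda)=1$. This $\alpha_i$ is injective on $\Lambda$, so $f_\Lambda$ is injective on $\ext\Lambda$.
\end{proof}

\begin{proposition}\label{prop:Phi}
There is $w_0=O(t^2)$ such that for every $w\ge w_0$ some linear map
\[
\Phi:\ext V\oplus V^w\to\F_q^{h(w+1)}
\]
is injective on $\ext\Lambda\oplus\Lambda^w$ for all $\Lambda$.
\end{proposition}

\begin{proof}
Let $G,G'$ realize the family of Lemma \ref{lem:ext} with cost $c$, and put $w_0=c+t$. For $y\in V^c$ and $y'\in V^{w-c}$ define
\[
\Phi(\omega,y,y')=\bigl(G(\omega,y),\,G'(\omega,y),\,H_{w-c}(y')\bigr).
\]
Suppose that this vanishes at a point of $\ext\Lambda\oplus\Lambda^w$. The first two components give $f_\Lambda(\omega)=0$, so $\omega=0$. Then $y=0$ by uniqueness of the solution, and $y'=0$ by Theorem \ref{thm:mrd}.
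\end{proof}

\begin{theorem}\label{thm:packing}
For every $q$ and $h\ge2$ there is a constant $K$ such that
\[
A_q(n,4;r)\ge(1-3q^{-h})J\qquad\text{whenever }n\ge Kr^2.
\]
In particular, $A_q(n,4;r)\sim J$ if $q$ is fixed and $r=o(\sqrt n)$.
\end{theorem}

\begin{proof}
Take $t=r+h-1$ and $w=n-t$. For large $K$, Proposition \ref{prop:Phi} provides a map $\Phi$. Identify $E$ with $V^*\oplus\F_q^w$. A nonzero decomposable vector $\omega\in\ext V$ determines a subspace $T_\omega\le V$ of dimension $h-1$, whose annihilator $T_\omega^\circ\le V^*$ has dimension $r$. For $y\in V^w$ define the block
\[
X(\omega,y)=\{(\xi,\xi(y_1),\dots,\xi(y_w))\mid\xi\in T_\omega^\circ\}.
\]

Suppose that $X(\omega,y)$ and $X(\omega',y')$ contain a common space of dimension $r-1$. This space projects injectively to $V^*$, so its image is $\Lambda^\circ$ for some $\Lambda$ of dimension $h$. Then $\Lambda$ contains $T_\omega$ and $T_{\omega'}$, so $\omega-\omega'\in\ext\Lambda$. Also, every $\xi\in\Lambda^\circ$ vanishes on each $y_i-y_i'$, so $y-y'\in\Lambda^w$. If moreover $\Phi(\omega,y)=\Phi(\omega',y')$, it follows that $(\omega,y)=(\omega',y')$.

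Thus the pairs $(\omega,y)$ in any one fibre of $\Phi$ give distinct blocks, and these form a packing. There are $(q-1)\qb trq^{tw}$ pairs and $D=[w+h]$, so some fibre contains at least
\[
(q-1)\qb trq^{tw-h(w+1)}=\frac{1-q^{-w-h}}{D}\,\qb trq^{rw}
\]
of them. Now $\qb trq^{rw}$ is the number of blocks meeting $0\oplus\F_q^w$ trivially. The remaining blocks form a proportion at most $[w][r]/[n]\le q^{1-h}/(q-1)\le2q^{-h}$ of all $JD$ blocks. The inequality follows. The last assertion follows because $h$ is arbitrary.
\end{proof}

\section{The Enumeration of {\em q}-Matroids}\label{sec:main}

\subsection{Prescribed Rank}

We can now combine the results of the previous sections.

\begin{theorem}\label{thm:main}
Let $2\le r\le n/2$ and $q^n\to\infty$. The following hold.
\begin{enumerate}
\item[(1)] $\ln m_q(r,n)\sim\ln s_q(r,n)$.
\item[(2)] We have
\[
(1-o(1))\max\{P,\ A_q(n,4;r)\ln2\}\le\ln m_q(r,n)\le(1+o(1))(P+J\ln2).
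\]
In particular, $\ln m_q(r,n)\asymp q^{(r-1)(n-r)}(1+\min\{L,L^2/k\})$, with absolute constants.
\item[(3)] If $k/L^2\to0$, then $\ln m_q(r,n)\sim J(L-k+ke^{-L/k})$.
\item[(4)] If $k/L^2\to\infty$, and if $q\to\infty$ or $r=o(\sqrt n)$, then $\log_2m_q(r,n)\sim J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) holds with $s_q$ in place of $m_q$, by \eqref{eq:knuth}--\eqref{eq:P} and Propositions \ref{prop:cont} and \ref{prop:nibble}. Here we use that $P=o(J)$ when $k>L^3$. So (2) follows from (1).

To prove (1), we may pass to a subsequence on which either $q$ and $r$ are fixed or $k\to\infty$. In the first case $P\sim JL$, and Lemma \ref{lem:fixed} applies. In the second case, by Corollary \ref{cor:red}, it suffices to show that
\[
\frac{r^3L/k}{1+\min\{L,L^2/k\}}\to0.
\]
Considering separately $k\le L$, $L<k\le L^2$ and $k>L^2$, we see that this ratio is at most $r^3/\sqrt k$. It tends to zero because $k\ge2^{r-1}$.

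Under the hypothesis of (3) we have $J=o(P)$, so (3) follows from (2). Under the hypothesis of (4) we have $P=o(J)$, and it remains to see that $A_q(n,4;r)\sim J$. On a subsequence with $q\to\infty$ this follows from \eqref{eq:J}, as $\kappa_q\to1$. On a subsequence with $q$ fixed it is Theorem \ref{thm:packing}.
\end{proof}

\begin{example}
In the three regimes considered in \cite{JJP} we obtain
\begin{align*}
q,r\text{ fixed}:&\quad\ln m_q(r,n)\sim J\,n\ln q,\\
q\text{ fixed},\ n=2r:&\quad q^{r(r-1)}\le\log_2m_q(r,2r)\le(\kappa_q+o(1))\,q^{r(r-1)},\\
r,n\text{ fixed}:&\quad\log_2m_q(r,n)\sim q^{(r-1)(n-r)}.
\end{align*}
The same estimates hold for any class of $q$-matroids containing the sparse paving ones.
\end{example}

For fixed $q$ and large $r$, the constant in Theorem \ref{thm:main}(2) is tied to the size of optimal codes. The next result shows that \eqref{eq:knuth} is asymptotically an equality for almost every rank.

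\begin{theorem}\label{thm:almost}
Fix $q$ and $\varepsilon>0$, and let $r^*\to\infty$. For all but $O(\log r^*)$ values of $r$ with $2\le r\le r^*$, and with $n=r+r^*$, we have
\[
A_q(n,4;r)\le\log_2m_q(r,n)\le(1+\varepsilon)A_q(n,4;r).
\]
\end{theorem}

\begin{proof}
Note that $D$ and $L$ depend only on $r^*$. Write $J_r$ for $J$, and put $\delta_r=A_q(r+r^*,4;r)/J_r$, so that $1/2<\delta_r\le1$. A uniformly random $j$-dimensional space $Z\le E$ lies in a given block with probability
\[
\qb rj\Big/\qb nj=J_{r-j}/J_r.
\]
The members of a packing that contain $Z$ give a packing in $E/Z$. Hence $\delta_r\le\delta_{r-j}$, which is the Johnson bound.

Now take $j=\lceil3\log_qL\rceil$ and $r\ge j+2$. Then $k\ge L^3$, so $P=o(J_r)$. Let $(F,C)$ be a pair from Proposition \ref{prop:cont}. The expected number of blocks of $C$ containing $Z$ is $|C|J_{r-j}/J_r$. The set $C$ has at most $L^2|C|$ adjacent pairs. The probability that both blocks of such a pair contain $Z$ is smaller than that for one block by the factor $[r-j]/[r]\le L^{-3}$. Deleting one block from each such pair leaves a packing in $E/Z$, and so
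\[
(1-1/L)\,|C|\le\delta_{r-j}J_r.
\]
By Proposition \ref{prop:cont} and Theorem \ref{thm:main}(1), we get $\log_2m_q(r,n)\le(\delta_{r-j}+o(1))J_r$. Finally, the nonnegative numbers $\delta_{r-j}-\delta_r$, for $j+2\le r\le r^*$, sum to at most $j$. So at most $4j/\varepsilon$ of them exceed $\varepsilon/4$, and the assertion holds for the other values of $r$ in this range.
\end{proof}

\subsection{Typical {\em q}-Matroids}

Let $m_q(n)$ be the number of all $q$-matroids on $E$. An \textbf{automorphism} of a $q$-matroid is an element of $\mathrm{GL}(E)$ that preserves its rank function.

\begin{theorem}\label{thm:typical}
Fix $q$, let $n\to\infty$, and put $r=\lfloor n/2\rfloor$ and $Q=q^{(r-1)(n-r)}$. Then
\[
Q\le\log_2m_q(n)\le(\kappa_q+o(1))\,Q.
\]
Moreover, all but a proportion $2^{-\Omega(Q)}$ of the $q$-matroids on $E$ have the following properties.
\begin{enumerate}
\item[(1)] The rank is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$.
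\item[(2)] There are between $J/8$ and $J$ circuit-hyperplanes, and $O(r^3q^{-r}J)$ other cyclic flats.
\item[(3)] Every automorphism is a scalar.
\end{enumerate}
\end{theorem}

\begin{proof}
In rank $r$ we have $P=o(J)$, so $Q\le\log_2m_q(r,n)\le(\kappa_q+o(1))Q$. For $2\le i<r$ we have $q^{(i-1)(n-i)}\le Q/q^2$. The value of $P$ in rank $i$ is $O(n^2q^{(i-1)(n-i)-i})$ by \eqref{eq:P}. This is $o(Q)$ uniformly in $i$, as one sees by treating $i<n/4$ and $i\ge n/4$ separately. Theorem \ref{thm:main} now gives
\[
\log_2m_q(i,n)\le(\kappa_qq^{-2}+o(1))Q<Q/2.
\]
A $q$-matroid of rank at most one is determined by $\cl(0)$. Duality then gives the estimate for $m_q(n)$, and (1).

By duality it suffices to prove (2) and (3) in rank $r$. By Corollary \ref{cor:red}, each packing is the set of circuit-hyperplanes of at most $2^{o(J)}$ $q$-matroids. There are $2^{o(J)}$ pairs $(F,C)$ in Proposition \ref{prop:cont}, each with $|F\cup C|\le(1+o(1))J$. Since $Q>0.57J$, we may disregard any collection of at most $2^{0.55J}$ packings.

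The binary entropy of $1/8$ is less than $0.545$, so we may disregard the packings with fewer than $J/8$ blocks. With Proposition \ref{prop:exc}, this proves (2).

Now let $g\in\mathrm{GL}(E)$ be non-scalar. We claim that any packing contains only $O(Jq^{-r})$ blocks fixed by $g$. The blocks on which $g$ acts as a scalar lie in fewer than $q$ eigenspaces. Each eigenspace is a proper subspace, so it contains at most $\qb{n-1}{r-1}/k=O(Jq^{-r})$ bloc of the packing. Any other fixed block contains at least $q^r/4$ vectors $x$ for which $x$ and $gx$ are linearly independent, and it contains $\langle x,gx\rangle$ for each of them. A two-dimensional space lies in at most $J\qb r2/\qb n2\le Jq^{-2r^*}$ blocks of a packing. So there are at most $4q^{n-r}Jq^{-2r^*}\le4Jq^{-r}$ such blocks, which proves the claim.

The fixed blocks of a $g$-invariant packing can therefore be chosen in $2^{o(J)}$ ways. Its other blocks form a union of orbits of size at least two inside some $F\cup C$. Hence there are at most $2^{(1/2+o(1))J}$ packings invariant under $g$. Summing over the at most $q^{n^2}$ choices of $g$ proves (3).
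\end{proof}

\begin{corollary}
For fixed $q$, the number of isomorphism classes of $q$-matroids on $\F_q^n$ is asymptotic to $m_q(n)/|\mathrm{PGL}(n,q)|$.
\end{corollary}

\begin{proof}
The proportion of exceptions in Theorem \ref{thm:typical}(3) is $o(q^{-n^2})$.
\end{proof}

\section{Final Remarks}\label{sec:final}

The two bounds in Theorem \ref{thm:main}(2) never differ by a factor larger than $1+\kappa_q+o(1)$, and $1+\kappa_q<2.74$. We have not found the exact constant in two ranges. The first is the critical window $k\asymp L^2$. The second is that of fixed $q$ with $r$ of order at least $\sqrt n$, which includes the middle rank. There, Theorem \ref{thm:almost} shows that for almost all ranks the problem is equivalent to finding the asymptotics of $A_q(n,4;r)$. Reducing the cost in Lemma \ref{lem:ext} from $O(t^2)$ to $O(t)$ would settle both problems for $r=o(n)$ above the critical window.

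Theorem \ref{thm:main}(1) compares logarithms only, and Theorem \ref{thm:typical}(2) allows a small proportion of exceptional cyclic flats. Whether almost all $q$-matroids are sparse paving is not decided by our results.

\end{document}
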